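\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts, amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NCh}{N_{dg}Ch_{\mathbf{k}}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
Rivera and Zeinalian showed that the quasi-categorical colimit of an $\infty$-local system $\beta$ of chain complexes is a twisted tensor product $T$. We give a short proof that works directly from the definitions. The quasi-category of cones under $\beta$ is isomorphic, as a simplicial set, to the quasi-category of objects under $T$, and the identity of $T$ corresponds to a colimit cone. The argument applies over any commutative ring and to diagrams indexed by any simplicial set.
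\end{abstract}

\title{A direct computation of the colimit of an $\infty$-local system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note computes the colimit of an $\infty$-local system by the argument one uses for an ordinary representation. Let a group $G$ act on a $\kk$-module $M$. A cone under this diagram with tip $Y$ is a $G$-invariant linear map $M\to Y$, which is the same as a linear map from the coinvariants $M_G$ to $Y$. The category of cones is therefore isomorphic to the category of modules under $M_G$. The identity of $M_G$ is initial in the latter, so $M_G$ is the colimit.

In the homotopy coherent setting, $G$ is replaced by the simplicial set $\Sing(X,b)$ of singular simplices of a space $X$ with all vertices at $b$. A representation is replaced by an \emph{$\infty$-local system}, that is, a map $\beta$ from $\Sing(X,b)$ to the dg nerve $\NCh$ of the dg category of chain complexes. The complex $M=\beta(b)$ is then a right dg module over the cobar construction $\Omega C$ of the coalgebra $C$ of normalized chains on $\Sing(X,b)$. The role of $M_G$ is played by Brown's twisted tensor product \cite{Br59}.

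\begin{theorem*}
Let $\kk$ be a commutative ring, $(X,b)$ a pointed path-connected space, and $\beta:\Sing(X,b)\to\NCh$ an $\infty$-local system. Let $T=(M\otimes C,\partial_\tau)$ be the twisted tensor product. There is an isomorphism of simplicial sets
\[
(\NCh)_{\beta/}\;\cong\;(\NCh)_{T/}
\]
over $\NCh$. The cone corresponding to $\id_T$ exhibits $T$ as the colimit of $\beta$.
\end{theorem*}

For $\kk$ a field, the statement about the colimit is the main theorem of Rivera and Zeinalian \cite[Theorem 7.3]{RiZe18}. They first show that $\Fun(\Sing(X,b),\NCh)$ is equivalent to the dg nerve of a dg category of $\Omega C$-modules. This uses an Eilenberg--Zilber map for necklaces, an inverse on mapping spaces, and a homotopy obtained from acyclic models. They then apply Lurie's criterion \cite[Lemma 4.2.4.3]{Lu09}, which detects colimits by mapping spaces in the functor category. Holstein and Lazarev \cite[Theorem C]{HoLa22} later described $\Fun(K,\NCh)$ for any quasi-category $K$, using the model structures of categorical Koszul duality.

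We do not use or reprove these descriptions of the functor category. Its simplices are maps out of products $\Delta^n\times K$, and a product of two simplices has to be subdivided. Colimits, however, are defined by maps out of joins $K\star\Delta^n$, and a join of two simplices is a single simplex. The equation that the dg nerve imposes on this simplex is a sum over its inner vertices. The vertices in $K$ contribute the twisted differential, and the vertices in $\Delta^n$ contribute the equation for a simplex under $T$. Apart from this computation, the proof needs only the fact that $\id_T$ is initial among objects under $T$.

The computation is modeled on Lurie's description of the pinched morphism spaces of a dg nerve \cite[Tag 01L9]{Ker}, in which the source is a single object instead of a diagram. The passage between coherent diagrams and twisting cochains recalled in section 3 is well known; see \cite{Ig03, BlSm14, RiZe18}. Versions of $T$ for indexing sets with several vertices are also known. One is Igusa's total complex \cite[section 2]{Ig03}. Another is the homotopy colimit of Ganatra, Pardon and Shende \cite[section 4.9]{GaPaSh20}, who remark that it has a universal property in the dg nerve, though their arguments do not rely on this. What we contribute is the proof by an isomorphism of undercategories.

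Sections 2 and 3 recall the definitions and fix the signs. The theorem is proved in section 4. In section 5 we extend it to arbitrary indexing simplicial sets.

\section{Preliminaries}

\subsection{Simplicial sets and joins}
For an $n$-simplex $\sigma$ of a simplicial set, we write $d_i\sigma$ and $s_i\sigma$ for its faces and degeneracies, $\sigma_i$ for its $i$-th vertex, and $\sigma_{[i,j]}$ for the face spanned by the vertices $i,i+1,\dots,j$.

The \emph{join} $K\star L$ consists of the simplices of $K$, the simplices of $L$, and one $(p+q+1)$-simplex $\sigma\star\rho$ for each $\sigma\in K_p$ and $\rho\in L_q$. The vertices $0,\dots,p$ of $\sigma\star\rho$ span $\sigma$, and the remaining ones span $\rho$. We have $s_i(\sigma\star\rho)=s_i\sigma\star\rho$ for $i\le p$, and $s_{p+1+j}(\sigma\star\rho)=\sigma\star s_j\rho$. Thus $\sigma\star\rho$ is degenerate exactly when $\sigma$ or $\rho$ is. In particular, it is never a degenerate edge.

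\subsection{Quasi-categories and colimits}
We follow \cite[section 1.2]{Lu09}. Let $\cC$ be a quasi-category. For vertices $x,y$, the $n$-simplices of the Kan complex $\Hom^R_\cC(x,y)$ are the $(n+1)$-simplices $z$ of $\cC$ such that $z_{[0,n]}$ is constant at $x$ and $z_{n+1}=y$. The vertex $x$ is \emph{initial} if this Kan complex is contractible for every $y$.

For a map $\beta:K\to\cC$, the \emph{undercategory} $\cC_{\beta/}$ is the quasi-category whose $n$-simplices are the extensions of $\beta$ to $K\star\Delta^n$. Restriction to $\Delta^n$ defines a projection $\cC_{\beta/}\to\cC$. A \emph{colimit} of $\beta$ is an initial vertex of $\cC_{\beta/}$; the same name is given to its image in $\cC$. When $\beta:\Delta^0\to\cC$ is a vertex $T$, we write $\cC_{T/}$. The following fact is standard, and we include its proof.

\begin{lemma}\label{initial}
The degenerate edge $\id_T$ is an initial vertex of $\cC_{T/}$.
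\end{lemma}

\begin{proof}
Let $f$ be an edge starting at $T$, and put $P=\Hom^R_{\cC_{T/}}(\id_T,f)$. An $n$-simplex of $P$ is a simplex $z$ of $\cC$, with vertices numbered $-1,0,\dots,n+1$, which is constant at $T$ on $\{-1,\dots,n\}$ and equals $f$ on $\{-1,n+1\}$. Simplicial operators act through the vertices $0,\dots,n$. Note that $s_0f\in P_0$.

For an order-preserving $\alpha:[n]\to[1]$, let $r_\alpha$ be the self-map of $\{-1,\dots,n+1\}$ that sends $\alpha^{-1}(0)$ to $-1$ and fixes everything else. It is order-preserving and natural in $[n]$, and $z\circ r_\alpha$ again lies in $P_n$. Hence $(z,\alpha)\mapsto z\circ r_\alpha$ is a homotopy $P\times\Delta^1\to P$ from the constant map at $s_0f$ to the identity.
\end{proof}

\subsection{Chain complexes}
Let $Ch_\kk$ be the dg category of chain complexes over a commutative ring $\kk$. In sections 2 to 4 one may take either all complexes or, as in \cite{RiZe18}, those that are bounded below.

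Since we work with right modules, we write graded maps to the right of their arguments, using the Koszul rule: $mf=(-1)^{|m||f|}f(m)$ and $fg=(-1)^{|f||g|}g\circ f$. Then $m(fg)=(mf)g$, and the usual differential $df=d\circ f-(-1)^{|f|}f\circ d$ becomes
\begin{equation}\label{leibniz}
m(df)=(-1)^{|m|}\big(d(mf)-(dm)f\big).
\end{equation}
We denote by $\End(M)$ the dg algebra of graded endomorphisms of $M$ with product $fg$.

\subsection{Twisted tensor products}
Let $(C,\partial)$ be a dg coalgebra with coproduct $c\mapsto\sum c'\otimes c''$, and let $M$ be a complex. A \emph{twisting cochain} is a map $t:C\to\End(M)$ of degree $-1$ such that
\begin{equation}\label{twisting}
d\,t(c)=-t(\partial c)+\sum(-1)^{|c'|}t(c')t(c'').
\end{equation}
This identity implies that the operator
\begin{equation}\label{brown}
m\otimes c\;\longmapsto\; dm\otimes c+(-1)^{|m|}\Big(m\otimes\partial c+\sum m\,t(c')\otimes c''\Big)
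\end{equation}
on $M\otimes C$ squares to zero \cite{Br59}.

When $C$ is connected, the cobar construction $\Omega C$ is the tensor algebra on the desuspension of $C_{>0}$. Its differential is defined by imposing \eqref{twisting} on the map $\tau:C\to\Omega C$ that kills $C_0$ and desuspends $C_{>0}$. A right dg $\Omega C$-module structure on $M$ is therefore the same as a twisting cochain $t$ vanishing on $C_0$, through $m\cdot\tau(c)=m\,t(c)$. In this case we denote \eqref{brown} by $\partial_\tau$ and call $(M\otimes C,\partial_\tau)$ the \emph{twisted tensor product}.

\section{The dg nerve and $\infty$-local systems}

\begin{definition}\label{nerve}
A \emph{coherent diagram} $F$ on a simplicial set $S$ assigns a complex $F(x)$ to each vertex $x$, and a map $F(\sigma):F(\sigma_0)\to F(\sigma_n)$ of degree $n-1$ to each $\sigma\in S_n$ with $n\geq1$. It is required to be \emph{normalized}, meaning that $F(\sigma)=\id$ for a degenerate edge and $F(\sigma)=0$ for a degenerate simplex of higher dimension. It is also required to satisfy
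\begin{equation}\label{coherence}
dF(\sigma)=\sum_{i=1}^{n-1}(-1)^i\Big(F(\sigma_{[0,i]})F(\sigma_{[i,n]})-F(d_i\sigma)\Big).
\end{equation}
The \emph{dg nerve} $\NCh$ is the simplicial set whose $n$-simplices are the coherent diagrams on $\Delta^n$, with structure maps given by pullback.
\end{definition}

Each condition involves only one simplex and its faces. Hence a map $S\to\NCh$ is the same as a coherent diagram on $S$.

\begin{remark}
This is Definition 4.3 of \cite{RiZe18} written out on generators: \eqref{coherence} says that $F$ respects the differential of the dg category called $\Lambda(\Delta^n)$ there. The substitution $f(\sigma)=(-1)^{n(n-1)/2}F(\sigma)$ turns \eqref{coherence} into
\[
df(\sigma)=\sum_{i=1}^{n-1}(-1)^{n-i}\big(f(d_i\sigma)-f(\sigma_{[i,n]})\circ f(\sigma_{[0,i]})\big),
\]
which is Lurie's form of the definition \cite[Construction 1.3.1.6]{Lu17}. The dg nerve is a (large) quasi-category by \cite[Proposition 1.3.1.10]{Lu17}.
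\end{remark}

Let $K$ be a simplicial set with a single vertex $b$, such as $\Sing(X,b)$. Let $C$ be its normalized chain coalgebra, with the Alexander--Whitney coproduct $\sigma\mapsto\sum_{i=0}^n\sigma_{[0,i]}\otimes\sigma_{[i,n]}$. Given $\beta:K\to\NCh$, put $M=\beta(b)$ and, for $\sigma\in K_n$,
\begin{equation}\label{tdef}
t(\sigma)=\begin{cases}0,& n=0,\\ \beta(\sigma)-\id_M,& n=1,\\ \beta(\sigma),& n\geq2.\end{cases}
\end{equation}
By normalization, $t$ vanishes on degenerate simplices. Substitute \eqref{tdef} into \eqref{coherence}. The identity maps in the summands $i=1$ and $i=n-1$ produce the outer faces $-t(d_0\sigma)-(-1)^nt(d_n\sigma)$, and for $n=2$ the two constant terms cancel. The result is \eqref{twisting}. Thus $t$ makes $M$ a right dg $\Omega C$-module. This is the module that \cite{RiZe18} associates with $\beta$.

Let $T=(M\otimes C,\partial_\tau)$. In \eqref{brown}, the term $-\id_M$ of $t(\sigma_{[0,1]})$ cancels the face $d_0\sigma$. So for $\sigma\in K_p$ we have
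\begin{equation}\label{differential}
\partial_\tau(m\otimes\sigma)=dm\otimes\sigma+(-1)^{|m|}\sum_{i=1}^{p}\Big(m\beta(\sigma_{[0,i]})\otimes\sigma_{[i,p]}+(-1)^i\,m\otimes d_i\sigma\Big).
\end{equation}

\section{Cones under an $\infty$-local system}

We keep $K$, $\beta$, $M$ and $T$ as above, and write $\cC=\NCh$.

\begin{proposition}\label{slice}
There is an isomorphism of simplicial sets $\cC_{\beta/}\cong\cC_{T/}$ over $\cC$.
\end{proposition}

\begin{proof}
Fix a simplex $\gamma:\Delta^n\to\cC$, and let $v$ be the vertex of $\Delta^0$. A simplex of $\cC_{\beta/}$ over $\gamma$ is a coherent diagram $F$ on $K\star\Delta^n$ extending $\beta$ and $\gamma$. A simplex of $\cC_{T/}$ over $\gamma$ is a coherent diagram $G$ on $\Delta^0\star\Delta^n$ extending $T$ and $\gamma$. The data still to be chosen are, respectively,
\[
F(\sigma\star\rho):M\to\gamma(\rho_q)\ \text{ of degree }p+q,
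\qquad
G(v\star\rho):T\to\gamma(\rho_q)\ \text{ of degree }q,
\]
for $\sigma\in K_p$ and $\rho\in(\Delta^n)_q$. Normalization says that $F(\sigma\star\rho)=0$ when $\sigma$ or $\rho$ is degenerate, and that $G(v\star\rho)=0$ when $\rho$ is degenerate. As a graded module, $T$ is the direct sum of the $M\otimes\sigma$ over nondegenerate $\sigma$. Hence the formula
\begin{equation}\label{bijection}
(m\otimes\sigma)\,G(v\star\rho)=(-1)^p\,m\,F(\sigma\star\rho)
\end{equation}
is a bijection between the two sets of normalized data. It commutes with pullback along every map $\Delta^{n'}\to\Delta^n$. It remains to compare the equations \eqref{coherence}.

The inner vertices of $\sigma\star\rho$ are those numbered $i$ with $1\le i\le p$ and those numbered $p+1+j$ with $0\le j<q$. After moving the terms of the first kind to the left, the equation for $\sigma\star\rho$ reads
\begin{equation}\label{eqF}
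\begin{split}
dF(\sigma\star\rho)-\sum_{i=1}^{p}(-1)^i&\Big(\beta(\sigma_{[0,i]})F(\sigma_{[i,p]}\star\rho)-F(d_i\sigma\star\rho)\Big)\\
&=(-1)^p\sum_{j=0}^{q-1}(-1)^{j+1}\Big(F(\sigma\star\rho_{[0,j]})\gamma(\rho_{[j,q]})-F(\sigma\star d_j\rho)\Big).
\end{split}
\end{equation}
The equation for $v\star\rho$ reads
\begin{equation}\label{eqG}
dG(v\star\rho)=\sum_{j=0}^{q-1}(-1)^{j+1}\Big(G(v\star\rho_{[0,j]})\gamma(\rho_{[j,q]})-G(v\star d_j\rho)\Big).
\end{equation}

Evaluate \eqref{eqF} on $m$ and \eqref{eqG} on $m\otimes\sigma$. The right-hand sides agree by \eqref{bijection}. For the left-hand sides, abbreviate $g=G(v\star\rho)$ and $f(\sigma)=F(\sigma\star\rho)$. By \eqref{leibniz}, \eqref{differential} and \eqref{bijection},
\begin{align*}
(m\otimes\sigma)(dg)
&=(-1)^{|m|+p}\Big(d\big((m\otimes\sigma)g\big)-\big(\partial_\tau(m\otimes\sigma)\big)g\Big)\\
&=(-1)^{|m|}\Big(d\big(mf(\sigma)\big)-(dm)f(\sigma)\Big)\\
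&\qquad-(-1)^p\sum_{i=1}^p\Big((-1)^{p-i}\,m\beta(\sigma_{[0,i]})f(\sigma_{[i,p]})+(-1)^{i+p-1}\,mf(d_i\sigma)\Big)\\
&=m\,\big(df(\sigma)\big)-\sum_{i=1}^p(-1)^i\,m\Big(\beta(\sigma_{[0,i]})f(\sigma_{[i,p]})-f(d_i\sigma)\Big).
\end{align*}
So the left-hand sides agree as well. Therefore \eqref{eqG} holds for $\rho$ if and only if \eqref{eqF} holds for $\rho$ and all $\sigma$.
\end{proof}

\begin{theorem}\label{colimit}
Let $*$ denote the cone point of $K\star\Delta^0$. The formulas
\[
\overline\beta|_K=\beta,\qquad \overline\beta(*)=T,\qquad m\,\overline\beta(\sigma\star *)=(-1)^p\,m\otimes\sigma\quad(\sigma\in K_p)
\]
define a map $\overline\beta:K\star\Delta^0\to\NCh$, and this map is a colimit of $\beta$.
\end{theorem}

\begin{proof}
By \eqref{bijection}, these formulas describe the vertex of $\cC_{\beta/}$ that corresponds to $\id_T$ under Proposition \ref{slice}. It is initial by Lemma \ref{initial}.
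\end{proof}

Taking $K=\Sing(X,b)$ proves the theorem of the introduction. Up to sign conventions, $\overline\beta$ is the cone constructed in \cite[section 7]{RiZe18}.

\section{Diagrams indexed by an arbitrary simplicial set}

The assumption that $K$ has one vertex served only to identify $T$ with a twisted tensor product. Now let $K$ be any small simplicial set and $\beta:K\to\NCh$ any map. We allow unbounded complexes; to stay among bounded below complexes, assume that the $\beta(x)$ have a common lower bound. Let $T$ be the quotient of
\[
\widetilde T=\bigoplus_{p\geq0}\ \bigoplus_{\sigma\in K_p}\beta(\sigma_0)\otimes\sigma,\qquad |m\otimes\sigma|=|m|+p,
\]
by the summands with $\sigma$ degenerate.

\begin{theorem}
Formula \eqref{differential} defines a differential on $T$, and Proposition \ref{slice} and Theorem \ref{colimit} hold for $\beta$ and this complex.
\end{theorem}

\begin{proof}
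Put $M=\bigoplus_{x\in K_0}\beta(x)$ and extend each $\beta(\sigma)$ by zero to an endomorphism of $M$. These endomorphisms satisfy \eqref{coherence}. As in section 3, formula \eqref{tdef} then defines a twisting cochain on the coalgebra $\widetilde C$ of unnormalized chains on $K$, and the differential \eqref{brown} on $M\otimes\widetilde C$ is given by \eqref{differential}. It preserves $\widetilde T$, because $d_i\sigma$ begins at $\sigma_0$ for $i\geq1$, and $m\beta(\sigma_{[0,i]})$ lies in $\beta(\sigma_i)$.

To see that it descends to $T$, let $\sigma=s_j\sigma'$ and $m\in\beta(\sigma_0)$. We compute \eqref{differential} modulo degenerate summands. The face $d_i\sigma$ is degenerate unless $i=j$ or $i=j+1$. The face $\sigma_{[i,p]}$ is degenerate for $i\leq j$. For $i>j$ the face $\sigma_{[0,i]}$ is degenerate, so $\beta(\sigma_{[0,i]})=0$ unless $(i,j)=(1,0)$, in which case it fixes $m$. For every $j$, what remains is $\pm(m\otimes d_j\sigma-m\otimes d_{j+1}\sigma)$, which is zero.

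The proofs in section 4 use only \eqref{differential} and the decomposition of $T$ as a direct sum over nondegenerate simplices. They apply unchanged, with $\beta(\sigma_0)$ in place of $M$ as the source of $F(\sigma\star\rho)$.
\end{proof}

\end{document}
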